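\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Lt}{\otimes^{L}}
\DeclareMathOperator{\Gal}{Gal}
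\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sw}{sw}

\begin{document}

\title[The main conjecture for arbitrary abelian varieties]{The non commutative Iwasawa main conjecture for arbitrary abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Iwasawa main conjecture for an arbitrary abelian variety $A$ over a function field of characteristic $p$, along any $p$-adic Lie extension which contains the constant $\Zp$-extension, ramifies at finitely many places, and over which the dual Selmer group is finitely generated. We show that the last condition holds exactly when $A$ is potentially ordinary at the infinitely ramified places. Nothing is assumed about $p$, semistability, $\mu$-invariants or torsion in the Galois group. The $p$-adic $L$-function lies in a localized $K_1$ of Fukaya and Kato. It comes from the canonical Ore localization when the $\mathfrak M_H(G)$-property holds, and we show that this property can fail.
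\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorem}
Let $C$ be a proper smooth curve with finite constant field $k$ of characteristic $p$ and function field $K$. Let $A/K$ be an abelian variety of dimension $d$, with N\'eron model $\cA$ and dual $\hat A$. Fix a finite set $Z$ of places containing the bad ones and put $U=C-Z$. If the Hasse--Weil function of $A$ over $U$ does not vanish at $s=1$, the $p$-part of the BSD formula, proved in \cite{KT}, reads
\[ v_p\bigl(p^{-\chi}L_U(A,1)\bigr)=\sum_i(-1)^i\operatorname{length}H^i(N). \]
Here $N$ is a Selmer complex and $\chi$ is the Euler characteristic over $\Fp$ of $\Lie(\cA)(-Z)$. The main conjecture asks for such an identity along a tower, with $v_p$ replaced by a connecting map in $K$-theory.

Let then $K_\infty/K$ be a Galois extension which is unramified over $U$, contains the constant $\Zp$-extension $Kk_\infty$, and whose group $G$ is a $p$-adic Lie group. Put $\La=\Zp[[G]]$ and $H=\Gal(K_\infty/Kk_\infty)$, and let $S\subset S^*$ be the Ore sets of \cite{CFKSV}. We write $X(A/K_\infty)$ for the Pontryagin dual of the $p^\infty$-Selmer group and $Z_\infty\subset Z$ for the set of places whose inertia in $G$ is infinite.

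Trihan and Vauclair \cite{TV1}, extending \cite{LLTT}, proved the main conjecture when $A$ is semistable, $K_\infty/K$ is everywhere unramified, $G$ has no $p$-torsion and $\mu(X(A/Kk_\infty))=0$. Their interpolation formula covers Artin representations with totally ramified coefficients, and the comparison theorem they use \cite{TV2} is stated for odd $p$. For ramified $\Zp^r$-extensions, Tan \cite{Ta2} formulated a main conjecture for ordinary elliptic curves, which Tan, Trihan and Tsoi \cite{TTT} proved for semistable curves under a hypothesis on $\mu$-invariants. For finite Galois extensions, Burns, Kakde and Kim \cite{BKK} proved an equivariant BSD formula for semistable $A$ and tame ramification, assuming the finiteness of the Tate--Shafarevich group (see also \cite{KTTT}).

Our aim is to treat the general case. In Section \ref{sec3} we define a Selmer complex $N_{K_\infty}$, whose $H^2$ is $X(\hat A/K_\infty)$ up to $S^*$-torsion local terms. Let $\Sigma$ be the category of perfect complexes of $\La$-modules all of whose Artin twists are torsion along the constant $\Zp$-extension. An element $\xi$ of the group $K_1(\La,\Sigma)$ of \cite{FK} has a boundary $\partial\xi\in K_0(\Sigma)$. At each Artin representation $\rho$ it has a value $\xi(\rho,t)$, which is a quotient of power series in $t-1$. We write $L_U(A,\rho,t)$ for the twisted Hasse--Weil function in the variable $t=p^{1-s}$.

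\begin{thm}\label{intro} \textup{(Thm.~\ref{main}, Prop.~\ref{necessary}, Prop.~\ref{counter})}
The $\La$-module $X(A/K_\infty)$ is finitely generated if and only if $A$ is potentially ordinary at every place of $Z_\infty$. In that case the following hold.
\begin{enumerate}
\item $X(A/K_\infty)$ is a torsion module, and $N_{K_\infty}$ belongs to $\Sigma$.
\item There is an element $\cL_{A/K_\infty}\in K_1(\La,\Sigma)$, unique up to $SK_1(\La)$, such that
\[ \partial\cL_{A/K_\infty}=[N_{K_\infty}] \]
and such that, for every Artin representation $\rho$ of $G$,
\begin{equation}\label{interp}
\cL_{A/K_\infty}(\rho,t)=p^{-\chi(\rho)}\,L_U(A,\rho,t)\prod_{v\in Z_\infty}e_v(\rho,t).
\end{equation}
\item If $X(A/K_\infty)$ is $S^*$-torsion, then so is $N_{K_\infty}$, and \textup{(ii)} holds in $K_1(\La_{S^*})$.
\end{enumerate}
Moreover, for every $p$ there are a constant elliptic curve $A$ and an everywhere unramified extension with $G=\Zp\rtimes\Zp$ for which $X(A/K_\infty)$ is not $S^*$-torsion.
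\end{thm}

In \eqref{interp}, $\chi(\rho)$ is the Euler characteristic of a twist of $\Lie(\cA)$ by $\rho$ modulo $p$, and $e_v$ is the product of a local constant and an Euler factor (see \S\ref{ord} and \S\ref{defN}). In the situation of \cite{TV1}, $N_{K_\infty}$ is the complex defined there and $p^{\chi(\rho)}$ accounts for their term $[L_{K_\infty}]$. Their element is canonical, whereas we determine ours only up to $SK_1(\La)$.

If all inertia groups are finite, the theorem has no hypothesis on $A$ at all. Its first sentence shows that no further case admits a main conjecture for a finitely generated dual Selmer group. Its last sentence shows that the theorem of \cite{TV1} becomes false if one merely deletes the hypothesis $\mu=0$, so that $S^*$ has to be replaced. For $\ell$-primary Selmer groups with $\ell\ne p$, by contrast, the $\mathfrak M_H(G)$-property is a theorem \cite{DKLL}. Earlier finite generation and torsion results are in \cite{OT} and \cite{Ta1}. As an application, we prove Tan's conjecture for all ordinary elliptic curves (Cor.~\ref{tan}).

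\subsection{Outline of the paper}\ 

Section 2. We set up the $K$-theory. The main point is Lem.~\ref{factor}, which computes the class of the fibre of $\iota-t\phi$ between complexes which are \emph{not} perfect, provided $\phi$ factors through a perfect complex.

Section 3. We define the Selmer complex and compare it with the Selmer group. Cohomologically trivial local conditions, paired with coherent sheaves, come from \cite{BKK}. Our lattices are also modelled on the taming modules of \cite{FGHP}.

Section 4. We treat a finite Galois extension over which $A$ is semistable. We follow the syntomic method of \cite{KT} and \cite{TV1} and, as in \cite{KT}, we twist by large multiples of $Z$. Wild ramification makes crystalline cohomology imperfect, but Frobenius multiplies the twist by $p$, and this gives the required factorization.

Section 5. We compare the two kinds of local conditions at a potentially ordinary place. This is an equivariant formula for local constants in equal characteristic. We deduce it from Section 4 by the classical device of extending a local representation to $\mathbb G_m$ \cite{Ka}.

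Section 6. We pass to the limit, treat the commutative case and prove the two sharpness statements. These rest on deep ramification, in the spirit of \cite{CG}, and on Raynaud's theta divisor \cite{Ra}.

\section{$K$-theory for $\La(G)$}

This section reduces the construction of characteristic elements to a computation with finite groups, and provides the tool for that computation. We write $\Fib=\Cone[-1]$.

\subsection{Localization and evaluation}
Let $\G_0$ be the Galois group of the $\Zp$-extension of $\Fp$, let $t\in\G_0$ be the arithmetic Frobenius and put $R=\Zp[[\G_0]]=\Zp[[t-1]]$. Let $G$ be a compact $p$-adic Lie group with a continuous homomorphism $\delta:G\to\G_0$ of open image, and $\La=\Zp[[G]]$.

An Artin representation is a continuous $\rho:G\to\operatorname{Aut}_O(V)$ with finite image, where $V$ is finite free over the ring of integers $O$ of any finite extension of $\Qp$. We write $\kappa$ for the residue field of $O$ and $\bar V=V\otimes_O\kappa$. Let $g\in G$ act on the right of $V\otimes R$ by $\rho(g)^{-1}\otimes\delta(g)$, and put $M_\rho=(V\otimes R)\Lt_\La M$. Let $\Sigma$ be the category of perfect $M$ such that every $M_\rho$ has torsion cohomology over $O[[t-1]]$. By \cite[\S1.3]{FK} there is an exact sequence
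\begin{equation}\label{loc}
K_1(\La)\to K_1(\La,\Sigma)\xrightarrow{\ \partial\ }K_0(\Sigma)\to K_0(\La),
\end{equation}
and $M\mapsto M_\rho$ defines evaluation maps $\xi\mapsto\xi(\rho,t)\in\operatorname{Frac}(O[[t-1]])^\times$. (In \cite{TV1}, $\xi(\rho,1)$ is the value at $\rho^\vee$.) We denote by $SK_1(\La)\subset K_1(\La)$ their common kernel. If $\zeta\in\mu_{p^\infty}$ and $\eta_\zeta$ is the character $t\mapsto\zeta^{-1}$ of $\G_0$, then
\begin{equation}\label{twist}
\xi(\rho\otimes\eta_\zeta,t)=\xi(\rho,\zeta t).
\end{equation}
All functions of $(\rho,t)$ considered below obey this rule. In particular, when $G=\Delta\times\G_0$ with $\Delta$ finite, it suffices to consider representations of $\Delta$.

\begin{defn}
We write $M\sim f$ if $M\in\Sigma$ and there is $\xi\in K_1(\La,\Sigma)$ with $\partial\xi=[M]$ and $\xi(\rho,t)=f(\rho,t)$ for all $\rho$.
\end{defn}

This relation is multiplicative in distinguished triangles and compatible with extension of scalars along homomorphisms $G\to G'$ over $\G_0$. It determines $f$ up to evaluations of elements of $K_1(\La)$. Signs are as in \cite[\S3.3]{TV1}: if $u$ is an endomorphism of a perfect complex $M$ with $\Cone(u)\in\Sigma$, then
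\begin{equation}\label{cone}
\Cone(u)\sim\det(u\mid M_\rho),
\end{equation}
where $\det$ is the alternating product of the determinants on cohomology over the fraction field.

\subsection{Finite groups}
Here $\Delta$ is finite and $\La=R[\Delta]$. If $B$ is a perfect complex of $\Fp[\Delta]$-modules, then \eqref{cone} with $u=p$ gives
\begin{equation}\label{ppower}
B\otimes R\sim p^{\chi_B(\rho)},
\end{equation}
where $\chi_B(\rho)$ is the Euler characteristic over $\kappa$ of $\bar V\Lt_{\Fp[\Delta]}B$.

\begin{lem}\label{killed}
Let $B$ be a finitely generated $R[\Delta]$-module of finite projective dimension, killed by $p$ and without $(t-1)$-torsion. Then $B_0=B/(t-1)B$ is projective over $\Fp[\Delta]$ and $B\simeq B_0\otimes R$. In particular $B$ is determined by the composition factors of $B_0$.
\end{lem}
\begin{proof}
The module $B_0$ has finite projective dimension over $\Zp[\Delta]$. It is thus cohomologically trivial and killed by $p$, hence projective over $\Fp[\Delta]$. A section $B_0\to B$ induces a map $B_0\otimes R\to B$, which is surjective by Nakayama's lemma and injective by comparing ranks over $R/p$. Finally, the Cartan homomorphism of $\Fp[\Delta]$ is injective.
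\end{proof}

Let $D^b_f(\Zp[\Delta])$ be the bounded derived category of finitely generated modules.

\begin{lem}\label{factor}
Let $\iota,\phi:I\to P$ be morphisms of $D^b_f(\Zp[\Delta])$. Assume that $L=\Cone(\iota)$ is perfect with finite cohomology and that $\phi$ factors through a perfect complex. Put $N=\Fib(\iota-t\phi:I\otimes R\to P\otimes R)$. Then $N\in\Sigma$ and
\[ N\oplus(L\otimes R)\sim\det\bigl(1-t\phi\iota^{-1}\mid(V\otimes P[1/p])^\Delta\bigr)^{-1}. \]
\end{lem}
\begin{proof}
Write $\phi=\beta\alpha$ with $\alpha:I\to B$, $\beta:B\to P$ and $B$ perfect. Form a distinguished triangle
\[ B'\xrightarrow{(\gamma,j)}I\oplus B\xrightarrow{(\iota,-\beta)}P\xrightarrow{+1}. \]
Then $\Cone(j)\simeq L$, so $B'$ is perfect. Consider the morphism
\[ (I\oplus B)\otimes R\to(P\oplus B)\otimes R,\qquad(x,y)\mapsto(\iota x-\beta y,\ y-t\alpha x). \]
Its second component is split surjective, with kernel the graph of $t\alpha$, so its fibre is $N$. Starting from the first component instead, the octahedral axiom gives
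\[ N\simeq\Fib(j-t\alpha\gamma:B'\otimes R\to B\otimes R). \]
Thus $N$ is perfect. It lies in $\Sigma$ because the polynomials $\det(1-t\alpha\gamma j^{-1})$ on the rational cohomology groups of $B$ are nonzero. Since $L$ has finite cohomology, there is $j':B\to B'$ such that $jj'$ is a power of $p$. Applying \eqref{cone} to $(j-t\alpha\gamma)j'$ and to $jj'$, we get
\[ N\oplus(L\otimes R)\sim\det\bigl(1-t\alpha\gamma j^{-1}\mid(V\otimes B[1/p])^\Delta\bigr)^{-1}. \]
After inverting $p$ we have $\gamma j^{-1}=\iota^{-1}\beta$. We conclude by $\det(1-tuu')=\det(1-tu'u)$.
\end{proof}

\subsection{Passing to the limit}
Write $G=\varprojlim G_n$ with $G_n$ finite. The maps $G\to G_n\times\G_0$ induce $\La\to R[G_n]$. A $\La$-module is called torsion if it is so over the Iwasawa algebra of a uniform open subgroup.

\begin{lem}\label{limit}
Let $M$ be a perfect complex of $\La$-modules and let $f$ satisfy \eqref{twist}. Assume that $R[G_n]\Lt_\La M\sim f$ for all $n$. Then $M\sim f$, and $M$ has torsion cohomology. If $M$ is $S^*$-torsion, the element $\xi$ can be taken in $K_1(\La_{S^*})$, with $\partial\xi=[M]$ in $K_0(\La,\La_{S^*})$.
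\end{lem}
\begin{proof}
Clearly $M\in\Sigma$. Its class vanishes in $K_0(R[G_n])$, hence in $K_0(\Zp[G_n])$, which equals $K_0(\La)$ for large $n$. By \eqref{loc} there is $\xi_0$ with $\partial\xi_0=[M]$. If $M$ is $S^*$-torsion, we take $\xi_0$ in $K_1(\La_{S^*})$, using the analogous sequence.

Put $u(\rho,t)=f(\rho,t)/\xi_0(\rho,t)$. On representations of $G_n$, this is the evaluation of an element of $K_1(R[G_n])$. In particular $u(\rho,t)\in O[[t-1]]^\times$. The map $\La^\times\to K_1(\Zp[G_n])$ is onto, the rings being semilocal. Hence the sets
\[ \{x\in\La^\times:\ x(\rho,1)=u(\rho,1)\text{ for all representations $\rho$ of }G_n\} \]
are nonempty. They are closed and decreasing, so they have a common point $x$. By \eqref{twist}, the power series $x(\rho,t)$ and $u(\rho,t)$ agree on $\mu_{p^\infty}$, so they are equal. Take $\xi=x\xi_0$.

Each of the countably many $M_\rho[1/p]$ is acyclic at all but finitely many points $t\in1+p\Zp$. So some twist $M'$ of $M$ by a character $\G_0\to1+p\Zp$ has $\Qp[G_n]\Lt_\La M'=0$ for all $n$. Over a uniform group $G'$, the rank of a finitely generated module is the limit of the $\Zp$-ranks of its coinvariants under $G'^{p^n}$, divided by the index \cite[Thm.~1.10]{Ha}. Applied to the cokernels of the differentials of $M'$, this shows that its cohomology has rank zero.
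\end{proof}

\section{Selmer complexes}\label{sec3}

We now define the two sides of the main conjecture, and relate the algebraic side to the usual Selmer group. At a place $v$ we write $O_v$, $\pi_v$, $k_v$ and $q_v=p^{f_v}$ as usual, and $\Phi_v$ for a geometric Frobenius.

\subsection{Flat cohomology along a tower}\label{tower}
A \emph{tower} $(K_n,G_n)$ will be either the system of layers of $K_\infty$, or the system of \'etale algebras $F\otimes\mathbb F_{p^{p^n}}$, for a finite Galois extension $F/K$ unramified over $U$. In the second case $G=\Delta\times\G_0$ with $\Delta=\Gal(F/K)$. Let $\cG$ be a $p$-divisible group over $U$, with Tate module $T$. For $X=U$ or $\Spec K_v$, we put
\[ R\G(X,T_\La)=R\varprojlim R\G_{fl}(X,\cG[p^n]\otimes\Zp[G_n]). \]
Here $\Zp[G_n]$ is the direct image of $\Zp$ from the $n$-th layer, and the transition maps are traces.

Let $J$ be the radical of $\La$. For a finitely generated right $\La$-module $M$ we have
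\begin{equation}\label{bc}
M\Lt_\La R\G(X,T_\La)\simeq R\varprojlim R\G_{fl}(X,T\otimes M/MJ^n).
\end{equation}
Indeed the right side is exact in $M$ and has bounded amplitude, so one may resolve $M$ by finite free modules.

The residue degrees in the tower are divisible by arbitrarily large powers of $p$, so $H^0(K_v,T_\La)=0$. Hence a $\La$-linear map $B\to H^1(K_v,T_\La)$ comes from a unique morphism $B[-1]\to R\G(K_v,T_\La)$. Given \emph{local conditions} $N_v\to R\G(K_v,T_\La)$ for $v\in Z$, the associated Selmer complex is
\[ \Fib\Bigl(R\G(U,T_\La)\oplus\bigoplus_{v\in Z}N_v\to\bigoplus_{v\in Z}R\G(K_v,T_\La)\Bigr). \]
In the rest of this section $\cG=\cA[p^\infty]|_U$.

\subsection{Places with finite inertia}\label{taming}
Assume that the inertia group $I$ of the tower at $v$ is finite. The tower generates a finite extension $\tilde K$ of $K_v^{ur}$, with group $I$.

\begin{defn}
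A \emph{taming lattice} at $v$ is a $\Gal(\tilde K/K_v)$-stable $O_v^{ur}$-lattice $\cM\subset\tilde K$ which is projective over $O_v^{ur}[I]$ and satisfies $\cM\cdot\cM\subset\pi_v\cM$.
\end{defn}

If $I=1$, one may take $\cM=\pi_vO_v^{ur}$. In general, the fixed field of $\Phi_v$ is a $K_v$-form of the $K_v^{ur}$-vector space $\tilde K$. It is Zariski dense, so it contains a normal basis generator $x$ of $\tilde K/K_v^{ur}$. Then $\pi_v^iO_v^{ur}[I]x$ is a taming lattice for large $i$.

Let $\cM_n$ be the set of elements of $K_n\otimes K_v$ all of whose images in $\tilde K$ lie in $\cM$. The module $\cM$ is acyclic for every open subgroup of $\Gal(\tilde K/K_v)$. Hence $\cM_n$ is projective over $O_v[G_n]$, and the traces identify it with the coinvariants of $\cM_m$ for $m\ge n$. Let $\cA(\cM_n)$ be the group of points of the formal group of $\cA/O_v$ with coordinates in $\cM_n$. We put $\cA(\cM)=\varprojlim\cA(\cM_n)$, the limit being taken under norms. The Kummer map makes $\cA(\cM)[-1]$ a local condition.

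If $\cM'\subset\cM$ are taming lattices with $\cM\cdot\cM\subset\cM'$, then
\begin{equation}\label{graded}
\cA(\cM_n)/\cA(\cM'_n)\simeq\Lie(\cA)\otimes_{O_v}\cM_n/\cM_n'.
\end{equation}
So the filtration by the $\cA(\pi_v^i\cM)$ has finitely generated projective $\La/p$-modules as graded pieces. It follows that $\cA(\cM)$ has finite Tor-dimension and commutes with derived change of tower.

Any two taming lattices are linked by a chain of pairs as in \eqref{graded}. Indeed, $(\cM,\pi_v\cM)$ is such a pair, so we may assume that $\pi_v^c\cM\subset\cM'\subset\cM$, and then $(\pi_v^c\cM,\pi_v^c\cM')$ is such a pair.

\subsection{Potentially ordinary places}\label{ord}
We say that $A$ is \emph{potentially ordinary} at $v$ if, over some finite extension of $K_v$, its reduction is an extension of an ordinary abelian variety by a torus. The connected part of $A[p^\infty]$ over $K_v$ is then $Y_v\otimes\mu_{p^\infty}$, where $Y_v$ is a $\Zp$-representation of rank $d$ with finite inertia image. The local condition at such a place will be $R\G(K_v,Y_v(1)_\La)$.

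Fix an additive character $\psi$ of $K_v$ which is trivial on $\pi_vO_v$ and not on $O_v$, namely $\psi(x)=\psi_0(\operatorname{Tr}\operatorname{Res}x\,d\pi_v/\pi_v)$ for a nontrivial character $\psi_0$ of $\Fp$. Let $W$ be a $\bar{\mathbb Q}_p$-representation with finite inertia image. We use Deligne's constant $\varepsilon_0(W)=\varepsilon(W,\psi,dx)\det(-\Phi_v\mid W^{I_v})$, see \cite[\S5]{De}. For our $\psi$, twisting $W$ by an unramified character $\eta$ multiplies it by $\eta(\Phi_v)^{\sw W}$. In particular, for tame $W$ it depends only on the restriction to inertia.

Let $W'$ be a tame representation whose restriction to inertia has the same Brauer character at $p$ as that of $W$. It exists because the semisimplified reduction of $W$ is tame. We put
\[ E_v(W,t)=\frac{\det(1-t^{-f_v}\Phi_v^{-1}\mid W^{I_v})}{\det(1-q_vt^{-f_v}\Phi_v^{-1}\mid W^{I_v})} \]
and, for $W=Y_v\otimes\rho$,
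\begin{equation}\label{ev}
e_v(\rho,t)=\frac{\varepsilon_0(W')}{\varepsilon_0(W)}\,(q_vt^{-f_v})^{\sw W}E_v(W,t).
\end{equation}
This is independent of $W'$ and $dx$. If inertia acts on $W$ through a $p$-group, then $W'$ is unramified and $\varepsilon_0(W')=\pm1$ when $\pi_vO_v$ has volume one.

For a representation $\bar W$ over $\kappa$, put $D(\bar W)=(\bar W\otimes_{\Fp}K_v^{sep})^{\Gal}$. This is an exact functor. Let $D^+(\bar W)$ be the lattice obtained by replacing $K_v^{sep}$ by its maximal ideal. If $\cE$ is a $\kappa\otimes O_v$-lattice in $D(\bar W)$, a composition series of $\bar W$ with factors $\bar W_i$ induces lattices $\cE_i\subset D(\bar W_i)$. We set
\[ \deg_v\cE=\sum_i[\cE_i:D^+(\bar W_i)], \]
the bracket denoting relative dimension over $\kappa$. By taking determinants one sees that this is independent of the series. Note that $\Lie(A)\otimes K_v^{sep}=Y_v\otimes K_v^{sep}$.

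\subsection{The Selmer complex and the Selmer group}\label{defN}
Suppose given a tower and a subset $Z_\infty\subset Z$ of potentially ordinary places which contains all places with infinite inertia. Choose a taming lattice at each $v\in Z-Z_\infty$. We let $N$ be the Selmer complex with the conditions of \S\ref{ord} on $Z_\infty$ and those of \S\ref{taming} elsewhere. For the tower $K_\infty$, with $Z_\infty$ as in the introduction, we denote it by $N_{K_\infty}$.

If $\rho$ factors through $G_n$, Galois descent of $\bar V\otimes\Lie(\cA)$ from the $n$-th layer gives a vector bundle on $U\otimes_{\Fp}\kappa$. Extend it to a bundle $\cE_\rho$ on $C\otimes_{\Fp}\kappa$, using the lattice $(\bar V\otimes\Lie(\cA)\otimes\cM_n)^{G_n}$ at $v\in Z-Z_\infty$, and any lattice of $D(Y_v\otimes\bar V)$ at $v\in Z_\infty$. The integer
\[ \chi(\rho)=\chi_\kappa(\cE_\rho)-\sum_{v\in Z_\infty}\deg_v\cE_\rho \]
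does not depend on the latter choice. We denote the right side of \eqref{interp} by $f_A(\rho,t)$. It satisfies \eqref{twist}.

For the tower $K_\infty$, let $N^{cl}$ be the Selmer complex whose local conditions are the limits of the $p$-completions of the $A(K_n\otimes K_v)$. By arithmetic duality \cite[\S4.3]{TV1}, which needs no assumption on the reduction, it is concentrated in degrees $[1,3]$, and
\[ H^2(N^{cl})=X(\hat A/K_\infty),\qquad H^3(N^{cl})=\hat A(K_\infty)[p^\infty]^\vee. \]

We shall use the following fact twice. Let $A$ be semistable over a local field $E$, with formal group $\cH$. Then $A(E)/\cH(\fm_E)$ is the group of rational points of the special fibre, so
\begin{equation}\label{dgen}
\text{the $p$-part of $A(E)/\cH(\fm_E)$ is generated by $d$ elements.}
\end{equation}

\begin{prop}\label{classical}
\begin{enumerate}
\item There are morphisms $N_{K_\infty}\leftarrow N^+\to N^{cl}$ whose cones have finitely generated $S^*$-torsion cohomology. The contribution of $v\in Z_\infty$ is induced from modules over the decomposition group which are finitely generated over $\Zp$.
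\item Assume that $N_{K_\infty}$ is perfect with torsion cohomology. Then $H^1(N_{K_\infty})$ is $S$-torsion. If $G\simeq\Zp^r$ with $r\ge2$, then $H^1(N^{cl})$ is pseudo-null.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Fix $w\mid v$. Since $HG_w$ is open in $G$, a module induced from $G_w$ is $S$-torsion if the inducing module is finitely generated over $\Zp$.

At $v\notin Z_\infty$, we give $N^+$ the condition $\cA(\cM)$. Choose a layer above which the tower is unramified at $w$, and let $\cA'$ be the N\'eron model over it. Then $A(K_{n,w})/\cA(\cM_{n,w})$ is a quotient of $\cA'(O_{n,w}/\fm^b)$, with $b$ independent of $n$. The limit of the $p$-parts of these groups has a finite filtration whose pieces are copies of $\varprojlim k_{n,w}$ or are finitely generated over $\Zp$.

At $v\in Z_\infty$, let $E/K_v$ be a finite Galois extension over which $A$ is semistable, and put $E_n=EK_{n,w}$. We give $N^+$ the condition defined by the groups $B_n=A(K_{n,w})\cap\cH(\fm_{E_n})$. By \eqref{dgen}, the $p$-part of $A(K_{n,w})/B_n$ has $d$ generators. Next, $H^1(K_{n,w},Y_v(1))$ is the group of invariants of $H^1(E_n,Y_v(1))$. So it contains $B_n$, and the valuation embeds the quotient in $Y_v$. Finally, $H^2(K_{n,w},Y_v(1))$ is a quotient of $Y_v$ by local duality. In all three cases the limit is finitely generated over $\Zp$.

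(ii) All our local conditions are injective on $H^1$, so $H^1$ of each Selmer complex embeds in $H^1(U,T_\La)$. Let $G'=\Gal(K_\infty/K')$ be uniform and put $\G'=\delta(G')$. For the tower $K'k_\infty/K'$, the global $H^1$ has no $p$-torsion, because $\varprojlim A(K'k_n)[p]=0$. Hence $\Fp[[\G']]\Lt_{\La(G')}N_{K_\infty}$ lies in degrees $\ge1$. The ring $\La(G')_S$ is local, with residue field $\operatorname{Frac}\Fp[[\G']]$. So the localization of $N_{K_\infty}$ is a complex of free modules in degrees $\ge1$. Its $H^1$ is then a torsion submodule of a free module, and vanishes.

Let $G\simeq\Zp^r$ and let $\lambda\in\La$ be prime. The $\lambda$-torsion of $H^1(U,T_\La)$ is a quotient of $H^0(U,T\otimes\La/\lambda)$. This group embeds in the module of Galois homomorphisms from the $\Zp$-dual of $T(\bar K)$ to $\La/\lambda$, on which $\La$ acts through a finite $\Zp$-algebra. It is thus pseudo-null if $r\ge2$.
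\end{proof}

\section{Crystalline cohomology and wild ramification}

In this section we prove the main conjecture for the tower attached to a finite extension $F/K$, with local conditions lying deep in the formal group. For use in Section \ref{sec5}, we allow the following $p$-divisible groups $\cG$ over $U$:
\begin{itemize}
\item[(a)] $\cG=\cA[p^\infty]|_U$, where $A$ is semistable over $F$;
\item[(b)] $\cG=Y\otimes\mu_{p^\infty}$ or $Y\otimes\Qp/\Zp$, where $Y$ is a lisse sheaf of free $\Zp$-modules on $U$ which becomes everywhere unramified over $F$.
\end{itemize}
We write $L_U(\cG,\rho,t)$ for $L_U(A,\rho,t)$, $L_U(Y\otimes\rho,t/p)$ and $L_U(Y\otimes\rho,t)$ respectively, where $L_U(W,t)=\prod_{x\in U}\det(1-t^{f_x}\Phi_x\mid W)^{-1}$.

\subsection{The statement}
Let $C_F$ be the curve of $F$, let $Z_F$ be the reduced preimage of $Z$ and put $U_F=C_F-Z_F$. Let $\cO=\prod_{w\in Z_F}O_w$, with radical $\fm$. Consider the N\'eron model of $A_F$ in case (a), and the extension of $\cG$ to $C_F$ in case (b). Let $\fl$ be its Lie algebra and $\cH/\cO$ its formal group, which is a connected $p$-divisible group.

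A \emph{lattice} will be a $\Delta$-stable coherent $\cO_C$-submodule $\cE\subset\fl$ which equals $\fl$ over $U$. We call it \emph{projective} if it is locally projective over $\cO_C[\Delta]$. In that case a \v Cech complex shows that $R\G(C,\cE)$ is perfect over $\Fp[\Delta]$, and we write $\chi_\cE(\rho)$ for the integer attached to it in \eqref{ppower}.

Suppose that at each $v\in Z$ we have $\fm^{2a}\fl\subset\cE\subset\fm^a\fl$ for some $a\ge1$. The isomorphism
\begin{equation}\label{exp}
\cH(\fm^a)/\cH(\fm^{2a})\simeq\fm^a\fl/\fm^{2a}\fl
\end{equation}
then attaches to $\cE$ a group of points in each layer of the tower. Let $\cH_R(\cE)$ be their limit under norms, and let $N_\cE$ be the Selmer complex with local condition $\cH_R(\cE)[-1]$.

\begin{thm}\label{deep}
Let $\cE_0$ be a projective lattice and put $\cE=\cE_0(-\sum_{v\in Z}i_vv)$. If all $i_v$ are large enough, then
\[ N_\cE\sim p^{-\chi_\cE(\rho)}L_U(\cG,\rho,t). \]
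\end{thm}

For \'etale $\cG$, results of this kind are known, see \cite{Wit}. If two projective lattices $\cE'\subset\cE$ lie in a common range \eqref{exp}, there is a triangle
\begin{equation}\label{change}
N_{\cE'}\to N_\cE\to(\cE/\cE'\otimes R)[-1]\xrightarrow{+1}.
\end{equation}
By \eqref{ppower}, the formulas for $\cE$ and $\cE'$ are then equivalent. So it is enough to prove the theorem for one choice of large $i_v$. As in \S\ref{taming}, $\cH_R(\cE)$ has finite Tor-dimension.

\subsection{Syntomic complexes}\label{syn}
Let $D$ be the covariant Dieudonn\'e crystal of $\cG$ on the log curve $(C_F,Z_F)$. In case (a) it is constructed in \cite[\S4]{KT} (see also \cite[Ch.~8]{TV2}), and we use the following properties. It is canonical, hence $\Delta$-equivariant. It has nilpotent residues and a surjection onto $\fl$. Over $\cO$ it receives a morphism from the crystal of $\cH$, which extends the natural one over the generic points and is an isomorphism on Lie algebras.

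Cover $C$ by small affine opens. The preimage of each in $C_F$ has a log smooth formal lifting with a Frobenius lift. Embed this preimage in the product of copies of the lifting indexed by $\Delta$, and form the \v Cech products. This gives an embedding system on which $\Delta$ acts, commuting with Frobenius. Its logarithmic divided power envelopes have no $p$-torsion.

For $a\ge1$, let $\cP_a$ be the de Rham complex of $D(-aZ_F)$ on these envelopes. Let $\iota:\cI_a\to\cP_a$ be the kernel of the surjection onto $\fm^a\fl=\fl(-aZ_F)$. Frobenius is divisible by $p$ on $\cI_a$, and it raises a local equation of $Z_F$ to the $p$-th power, up to a unit. Dividing it by $p$, we obtain equivariant maps of complexes
\[ \phi:\cI_a\to\cP_{pa}\subset\cP_a. \]
We put $\cS_a=\Fib(\iota-\phi:\cI_a\to\cP_a)$. As usual, products of embeddings show that these objects are independent of the choices up to canonical quasi-isomorphism. Without log structure and twist, the same construction applies to a $p$-divisible group over any regular $\Fp$-scheme with finite local $p$-bases. We then write $\cS$ for the result.

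\begin{prop}\label{comparison}
Let $\cG$ be a $p$-divisible group over such a scheme $X$, and let $\epsilon$ be the projection from the flat to the \'etale topos. There is an isomorphism $R\epsilon_*\cG[p^\bullet]\simeq\cS/p^\bullet$ in the derived category of projective systems, functorial in $X$ and $\cG$.
\end{prop}
\begin{proof}
For odd $p$ this is \cite[Thm.~1.1]{TV2}. We indicate how it follows, for all $p$, from \cite{ALB}. For a quasiregular semiperfect ring $B$ over $X$, let $M$ be the value of the crystal on $A_{crys}(B)$ and $M^1$ the kernel of $M\to\Lie(\cG_B)$. We claim that
\[ 0\to T\to M^1\xrightarrow{1-\phi}M\to0 \]
is exact on the quasisyntomic site. Left exactness is the full faithfulness of the Dieudonn\'e functor over $B$ \cite[Thms.~4.44 and 4.74]{ALB}, applied to $\Hom(\Qp/\Zp,\cG)$. Since countable composites of covers are covers, surjectivity can be checked modulo $p$.

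The kernel $\mathfrak a$ of $A_{crys}(B)\to B$ is generated by $p$ and the $\gamma_n([x])$, for $n\ge1$ and $x\in\ker(B^\flat\to B)$. We have
\[ \phi(\gamma_n([x])m)=\frac{(pn)!}{p\cdot n!}\,\gamma_{pn}([x])\operatorname{Frob}(m), \]
and the coefficient has valuation $n-1$. So $\phi^2$ sends these elements into $pM$, and the image of $1-\phi$ contains $\mathfrak aM$ modulo $p$. Locally, choose a basis $(m_i',m_j'')$ of $M$ such that $M^1$ is generated by the $m_i'$ and $\mathfrak aM$. Then $(\phi(m'_i),\phi(pm''_j))$ is also a basis. The equation
\[ (1-\phi)\Bigl(\sum[x_i]m_i'+\sum p[y_j]m_j''\Bigr)\equiv m\pmod{\mathfrak aM} \]
therefore expresses each $x_i^p$ and $y_j^p$ as an affine function of the $x_i$. It defines a finite free syntomic cover of $B$, which proves the claim.

Now reduce modulo $p^n$ and project to $X_{et}$. The first term gives flat cohomology \cite[Thm.~5.5.2]{CS}. The others give crystalline cohomology, by descent along the perfection of $X$ \cite[\S8]{BMS}. This identification respects $\phi$: both complexes map, compatibly with Frobenius and filtration, to the $p$-torsion free de Rham complex of the product of the given embedding with $W(B^\flat)$.
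\end{proof}

\begin{prop}\label{local}
Over $\Spec O_w$, for $w\in Z_F$, the complex $\cS_a$ has cohomology only in degree one. Restriction to $F_w$ identifies this group with $\cH(\fm^a)\subset H^1(F_w,T)$.
\end{prop}
\begin{proof}
Compare \cite[5.13--5.14]{KT}. Write $O_w=k_w[[x]]$ and use the lifting $W(k_w)[[x]]$, with Frobenius $x\mapsto x^p$. The resulting complexes $S_a$ satisfy $S_a=\varprojlim S_a/S_b$. As $\phi$ vanishes on $S_a/S_{a+1}$, this quotient is $(\fm^a\fl/\fm^{a+1}\fl)[-1]$. Thus $S_a$ is concentrated in degree one, and $H^1(S_a)$ is a subgroup of $H^1(S_1)$ of index $\#(\fm\fl/\fm^a\fl)$. For the same reason we may replace $D$ by the crystal of $\cH$.

Then $S_1$ is the kernel of the map from the non logarithmic syntomic complex of $O_w$ to that of $k_w$. The flat cohomology of $\cH[p^n]$ vanishes over $k_w$, and its $H^1$ over $O_w$ is $\cH(\fm)/p^n$. So Prop.~\ref{comparison} gives $H^1(S_1)=\cH(\fm)$. Since the indices agree, it remains to prove that $\cH(\fm^a)\subset H^1(S_a)$.

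A point with coordinates $x^au_i(x)$ is the image under $y\mapsto x^a$ of the point over $k_w[[x,y]]$ with coordinates $yu_i(x)$. Use the lifting $W(k_w)[[x,y]]$ with $y\mapsto y^p$. The Kummer class of the second point vanishes on $y=0$, and restriction to $y=0$ is a split surjection of complexes. So this class has a representative in the ideal generated by $y$ and $dy$. The substitution $y\mapsto x^a$ commutes with Frobenius and sends this representative into $S_a$.
\end{proof}

\subsection{Proof of Theorem \ref{deep}}
Let $I_a,P_a\in D^b_f(\Zp[\Delta])$ be the cohomology of $\cI_a,\cP_a$ over $C_F$. The complex $P_a/p$ is the hypercohomology of the de Rham complex
\[ D_{C_F}(-aZ_F)\to D_{C_F}\otimes\Omega^1(\log Z_F)(-aZ_F). \]
If $\mathcal V$ is a $\Delta$-equivariant vector bundle on $C_F$, then $\mathcal V\otimes K_v$ is free over $K_v[\Delta]$ by the normal basis theorem. Choose a free $O_v[\Delta]$-lattice in it and multiply it by powers of $\pi_v$. This gives a constant $c\ge1$ such that, for every $a$, some locally projective $\cO_C[\Delta]$-module lies between $\mathcal V(-(a+c)Z_F)$ and $\mathcal V(-aZ_F)$. We fix $c$ suitable for both terms of the de Rham complex and for $\fl$, using twists of $\cE_0$ in the last case. Let $p^m$ be the $p$-part of $\#\Delta$.

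\smallskip
\emph{Step 1. For every $b\ge1$, the map $P_{b+2mc}\to P_b$ factors through a perfect complex.}

We must show that it vanishes in the Verdier quotient $\mathcal D$ of $D^b_f(\Zp[\Delta])$ by the perfect complexes. Filter $P_a/p^m$ by powers of $p$, and each $P_a/p$ by the degree of forms. This gives $2m$ graded pieces, compatibly with the transition maps. By the choice of $c$, the transition from $a+c$ to $a$ is zero in $\mathcal D$ on each piece.

Now consider two composable morphisms of distinguished triangles. If the first is zero on the third terms and the second is zero on the first terms, then their composite is zero on the middle terms. By induction, $P_{b+2mc}/p^m\to P_b/p^m$ is zero in $\mathcal D$.

Every object of $\mathcal D$ is isomorphic to a shift of a $\Zp$-free module $M$, and multiplication by $\#\Delta$ on $M$ factors through the projective module $\Zp[\Delta]\otimes M$. So $p^m$ is zero in $\mathcal D$, and $P_b\to P_b/p^m$ is a split monomorphism there. This proves Step 1.

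\smallskip
\emph{Step 2. A Selmer complex with the expected characteristic element.}

Take a large $a\ge(2m+2)c$ and put $b=a+c$. Choose twists $\cE$, $\cE'$ of $\cE_0$ with
\[ \fm^{2a}\fl\subset\cE'\subset\fm^b\fl\subset\cE\subset\fm^a\fl. \]
Let $\cP'\subset\cP_a$ be the preimage of $\cE$, and $P'$ its cohomology. It contains $\cI_a$ and $\cP_b$. So we have maps $\iota,\phi:I_a\to P'$, and $\Cone(\iota)=R\G(C,\cE)$ is perfect. The map $\phi$ factors through $P_{pa}\to P_b$, and $pa\ge b+2mc$. By Step 1, Lem.~\ref{factor} applies to
\[ N'=\Fib(\iota-t\phi:I_a\otimes R\to P'\otimes R). \]

Since the residues of $D$ are nilpotent, $P'[1/p]=P_a[1/p]=P_1[1/p]$. This is the rigid cohomology with compact support of the overconvergent $F$-isocrystal defined by $D$ on $U_F$ (\cite[\S4]{KT}, \cite[\S5.2]{TV1}). Apply the trace formula \cite{EL} to the twisted forms of $U_F$ over the fields $\mathbb F_{p^n}$ defined by the elements $g\in\Delta$. This computes the traces of all $g(\phi\iota^{-1})^n$ and gives, for every $\rho$,
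\[ \det\bigl(1-t\phi\iota^{-1}\mid(V\otimes P'[1/p])^\Delta\bigr)^{-1}=L_U(\cG,\rho,t). \]
Hence $N'\sim p^{-\chi_\cE(\rho)}L_U(\cG,\rho,t)$.

The $R$-module $\varprojlim W(\mathbb F_{p^{p^n}})$ is free of rank one, and Frobenius acts on it by $t$. So $N'$ is the cohomology along the tower of $\cS'=\Fib(\iota-\phi:\cI_a\to\cP')$. This cohomology is obtained by gluing those over $U_F$ and over $\Spec\cO$ along $\prod\Spec F_w$. Indeed, modulo $p$ this is formal gluing for coherent sheaves. Apply Prop.~\ref{comparison} over $U$ and over the $K_v$, and pull back along the \'etale covers of the tower. The resulting identifications are equivariant, and show that $N'$ is a Selmer complex whose local condition is the cohomology of $\cS'$ over $\cO$.

We have $\cS_b\subset\cS'\subset\cS_a$, with successive quotients $(\cE/\fm^b\fl)[-1]$ and $(\fm^a\fl/\cE)[-1]$. By Prop.~\ref{local}, the local condition is therefore $B[-1]$, for an $R[\Delta]$-submodule $B\subset\cH_R(\fm^a\fl)$ which fits in an exact sequence
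\[ 0\to\cH_R(\fm^b\fl)\to B\to(\cE/\fm^b\fl)\otimes R\to0. \]

\emph{Step 3. Comparison with $N_{\cE'}$.}

Put $\bar B=B/\cH_R(\cE')$, so that there is a triangle $N_{\cE'}\to N'\to\bar B[-1]$. By \eqref{exp}, the module $\bar B$ is killed by $p$ and is an extension of $(\cE/\fm^b\fl)\otimes R$ by $(\fm^b\fl/\cE')\otimes R$. In particular $N_{\cE'}$ has finitely generated cohomology. It has finite Tor-dimension by \eqref{bc}, so it is perfect, and hence so is $\bar B$. Lem.~\ref{killed} now gives $\bar B\simeq(\cE/\cE')\otimes R$. By \eqref{ppower} and Step 2, we obtain $N_{\cE'}\sim p^{-\chi_{\cE'}(\rho)}L_U(\cG,\rho,t)$. \qed

\section{Local constants}\label{sec5}

We now measure the difference between the two kinds of local conditions. Let $F_w/K_v$ be a finite Galois extension with group $\Delta$, over which $Y=Y_v$ is unramified. Let $\cH=Y\otimes\hat{\mathbb G}_m$, with Lie algebra $\fl$. Let $\cE=\pi_v^i\cE_0$, where $\cE_0\subset\fl$ is a projective $O_v[\Delta]$-lattice and $i$ is large. Put $\cE_\rho=(\bar V\otimes\cE)^\Delta$ and
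\[ Q=\Cone\bigl(\cH_R(\cE)[-1]\to R\G(K_v,Y(1)_{R[\Delta]})\bigr). \]

\begin{prop}\label{eps}
We have $Q\sim p^{\deg_v\cE_\rho}\,e_v(\rho,t)$.
\end{prop}
\begin{proof}
In this proof $C$ is the projective line over $k_v$ with coordinate $\pi_v$, and $U=\mathbb G_m$. By \cite[Thm.~1.4.1]{Ka}, the map $\Gal(K_v^{sep}/K_v)\to\pi_1(U)$ at the point $0$ has a retraction which is compatible with constant extensions and kills the wild inertia at $\infty$. Tame extensions of $K_v$ extend in this way to Kummer covers. We use the retraction to extend $F_w$, $Y$, $W=Y\otimes\rho$ and $W'$ to $U$. We extend $\cE$ to $C$ by taking $\fm\fl$ at $\infty$.

By tameness all the $\fm^j\fl$ are projective at $\infty$. So Thm.~\ref{deep} and \eqref{change} give $N_\cE\sim p^{-\chi_\cE(\rho)}L_U(W,t/p)$. There is a triangle
\begin{equation}\label{tri}
N_\cE\to R\G(U,Y(1)_\La)\to Q\oplus Q_\infty\xrightarrow{+1},
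\end{equation}
where $Q_\infty$ is the analogue of $Q$ at $\infty$. We compute the other terms. Below, $\Phi$ is the geometric Frobenius of $\Fp$, and a bar over a scheme denotes base change from $\Fp$ to $\bar{\mathbb F}_p$.

\smallskip
\emph{The global term.} The curve $\bar U_F$ is affine, so its flat cohomology with values in $Y(1)$ is a single finite free $\Zp$-module $P$, in degree one. By flat duality \cite[III, \S\S8 and 11]{Mi}, $R\G_c(\bar U_F,Y^\vee)=P^\vee[-1]$. The latter complex is perfect because $\Delta$ acts freely, so $P$ is projective over $\Zp[\Delta]$. The complexes $R\G(U,Y(1)_\La)$ and $R\G_c(U,Y^\vee_\La)$ are given by $1-t\Phi$ on $P\otimes R$ and on $P^\vee\otimes R$, in degrees $1$ and $2$.

Thm.~\ref{deep} for $Y^\vee\otimes\Qp/\Zp$ thus says that $L_U(Y^\vee\otimes\rho,t)$ and $\det(1-t\Phi\mid(V\otimes P^\vee)^\Delta)$ differ by an element of $K_1(R[\Delta])$. Apply the anti-involution which inverts the elements of $\Delta\times\G_0$, and note that $-t\Phi$ is an automorphism of $P\otimes R$. We obtain
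\[ R\G(U,Y(1)_\La)\sim L_U(W^\vee,t^{-1}). \]

\emph{The term at infinity.} Let $P_\infty$ be the module of sections of $Y$ over the geometric fibre of $C_F$ above $\infty$. It is projective by tameness. By Kummer theory and the valuation, $Q_\infty$ is given by $1-t\Phi$ on $P_\infty\otimes R$, in degrees $1$ and $2$. Both $-t\Phi$ and $1-pt^{-1}\Phi^{-1}$ are automorphisms of this module. Hence $Q_\infty\sim E_\infty(W,t)$.

\smallskip
\emph{The functional equation.} Use the differential $d\pi_v/\pi_v$, which has simple poles at $0$ and $\infty$ and no zero. Decompose the Tamagawa measure so that $O_x$ has volume one for $x\in U$. Let $\varepsilon_0$ and $\varepsilon_0^\infty$ denote the constants at $0$ and $\infty$. The functional equation \cite[\S7]{De} for $W$ takes the form
\begin{equation}\label{fe}
\frac{L_U(W^\vee,t^{-1})}{L_U(W,t/p)}=\frac{(q_vt^{-f_v})^{\sw W}\,E_v(W,t)\,E_\infty(W,t)}{\varepsilon_0(W)\,\varepsilon^\infty_0(W)}.
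\end{equation}
The inertia at $\infty$ acts through a prime-to-$p$ subgroup of $I_v$, on which $W$ and $W'$ are isomorphic. Hence $\varepsilon^\infty_0(W)=\varepsilon_0^\infty(W')$.

Now apply \eqref{fe} to the irreducible constituents of $W'$. For a ramified one, the $L$-functions and the factors $E$ are all equal to $1$, so $\varepsilon_0\varepsilon_0^\infty=1$. For an unramified character, the zeta function of $\mathbb G_m$ gives $\varepsilon_0\varepsilon_0^\infty=q_v^{-1}$. Thus $\varepsilon_0(W')\varepsilon_0^\infty(W')=q_v^{-h}$, where $h=\dim(W')^{I_v}$. Together with \eqref{tri}, this yields
\[ Q\sim p^{\chi_\cE(\rho)}q_v^{h}\,e_v(\rho,t). \]

\emph{The power of $p$.} Filter $Y\otimes\bar V$ with simple factors $\bar W_i$, which are tame. Then $\chi_\cE(\rho)-\deg_v\cE_\rho$ is the sum of the Euler characteristics of the bundles attached to the $\bar W_i$, with lattices $D^+$ at $0$ and $\infty$. Such a bundle is the sheaf of invariants of $\bar W_i\otimes\cO(-0-\infty)$ on a Kummer cover $\mathbb P^1_{k'}$. The cohomology of $\cO(-0-\infty)$ is $k'$ in degree one, with trivial action of inertia. So the Euler characteristic is $-f_v\dim\bar W_i^{I_v}$. Summing over $i$, we get $\chi_\cE(\rho)=\deg_v\cE_\rho-f_vh$.
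\end{proof}

\section{The main conjecture}

\subsection{Finite extensions of the constant $\Zp$-extension}

\begin{thm}\label{finite}
Let $A/K$ be any abelian variety and $F/K$ any finite Galois extension unramified over $U$. For any choice of $Z_\infty$ and of taming lattices as in \S\ref{defN}, we have $N\sim f_A$ over $R[\Delta]$.
\end{thm}
\begin{proof}
By \eqref{graded} and \eqref{ppower}, the assertion does not depend on the taming lattices. It also descends from $F$ to its Galois subextensions, by \eqref{bc} and \S\ref{taming}. Replacing $F$ by $F(A[\ell])$ for an odd prime $\ell\ne p$, we may thus assume that $A_F$ is semistable.

Choose a taming lattice $\cM$ at every $v\in Z$, and let $\cE_0\subset\fl$ be the projective lattice with completions $\Lie(\cA)\otimes\cM_0$, where $\cM_0\subset F\otimes K_v$. The map from the formal group of $\cA$ to $\cH$ is given in coordinates by $y\mapsto uy+(\text{terms of degree}\ge2)$. Its coefficients are integral and $u$ is invertible over $F\otimes K_v$. By successive approximation, it identifies $\cA(\pi_v^i\cM)$ with $\cH_R(\pi_v^i\cE_0)$ for large $i$. So Thm.~\ref{deep} gives the result when $Z_\infty$ is empty.

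Moving a place $v$ into $Z_\infty$ changes $N$ by the complex induced from $Q$. By Prop.~\ref{eps}, this multiplies its characteristic element by $p^{\deg_v\cE_\rho}e_v(\rho,t)$, which is also the change in $f_A$.
\end{proof}

\subsection{The case of a $p$-adic Lie extension}
We return to the notation of the introduction.

\begin{thm}\label{main}
If $A$ is potentially ordinary at the places of $Z_\infty$, then $X(A/K_\infty)$ is finitely generated, and assertions \textup{(i)}, \textup{(ii)}, \textup{(iii)} of Thm.~\ref{intro} hold.
\end{thm}
\begin{proof}
Put $N=N_{K_\infty}$. By \eqref{bc} and \S\ref{taming}, the complex $R[G_n]\Lt_\La N$ is that of Thm.~\ref{finite} for $F=K_n$. The maps defining the local conditions correspond, by the uniqueness noted in \S\ref{tower}.

In particular, each $\La/J^n\Lt_\La N$ is perfect. Moreover $N=R\varprojlim\La/J^n\Lt_\La N$, because this holds for each of the terms defining $N$. Hence $N$ is perfect (cf.\ \cite[1.6.5]{FK}). Lem.~\ref{limit} shows that $N\sim f_A$ and that $N$ has torsion cohomology. The uniqueness in (ii) follows from \eqref{loc}.

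By Prop.~\ref{classical} (i), $X(\hat A/K_\infty)$ is finitely generated and torsion. The same holds for $A$, since the hypothesis is invariant under isogeny. The two modules agree after inverting $p$. If they are $S^*$-torsion, then so is $N$ by Prop.~\ref{classical}, and (iii) is the last assertion of Lem.~\ref{limit}.
\end{proof}

\subsection{The commutative case}
Let $G\simeq\Zp^r$ with $r\ge2$. The places of $Z-Z_\infty$ are unramified, and we take $\cM=\pi_vO_v^{ur}$ there. Write $P_v(\rho)$ for the inverse of the Euler factor of $L(A,\rho,t)$ at $v$ and $t=1$. For $v\notin Z_\infty$, it is the value at $\rho$ of an element $P_v\in\La[1/p]$.

\begin{cor}\label{tan}
If $A$ is potentially ordinary at the ramified places, the characteristic ideal of $X(\hat A/K_\infty)$ is generated by
\[ \cL_{A/K_\infty}\prod_{v\in Z-Z_\infty}(q_v^dP_v)^{-1}. \]
The main conjecture of \cite{Ta2} holds for every ordinary elliptic curve over $K$ and every multiple $\Zp$-extension ramified only at finitely many good ordinary or multiplicative places.
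\end{cor}
\begin{proof}
The modules $H^1(N^{cl})$ and $H^3(N^{cl})$ are pseudo-null. So are the contributions of $Z_\infty$ in Prop.~\ref{classical}, since the decomposition groups there have dimension at least two. A place $v\in Z-Z_\infty$ contributes to $N^{cl}$, in degree one, the module induced from $\varprojlim\cA(k_{n,w})[p^\infty]$. Its characteristic ideal is generated by $q_v^dP_v$, as one checks on the pieces of the special fibre. A unipotent group of dimension $u$ gives $q_v^u$. A torus and the component group give units. An abelian variety with Frobenius eigenvalues $\alpha$ gives $\prod(\alpha-\rho(\Phi_v))$. This proves the first assertion.

Let $A$ be an elliptic curve, good ordinary or multiplicative at each $v\in Z_\infty$, and let $\alpha_v$ be the eigenvalue of $\Phi_v$ on $Y_v$. For a character $\rho$ we have $\chi(\rho)=\chi_{\Fp}(\Lie(\cA)(-Z))$. If $\rho$ has conductor exponent $n$ at $v$, put
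\[ \tau_v(\rho)=\sum_{x\in(O_v/\pi_v^n)^\times}\rho(x\pi_v^{1-n})\,\psi(x\pi_v^{1-n}), \]
which means $\rho(\pi_v)$ if $n=0$. For $n>0$ one has $\tau_v(\rho)\tau_v(\rho^{-1})=\rho(-1)q_v^n$. Hence \eqref{ev} gives
\[ q_v\,e_v(\rho,1)P_v(\rho)=-\rho(-1)\,\alpha_v^{1-n}\,\tau_v(\rho)\,\Xi_v(\rho). \]
Here $\Xi_v=1$ if $n>0$. If $n=0$, then $\Xi_v$ is $1-\alpha_v^{-1}\rho(\pi_v)^{-1}$ at a multiplicative place, and has the further factor $1-\alpha_v^{-1}\rho(\pi_v)$ at a good place.

Up to a unit of $\La$, our generator therefore takes the values
\[ p^{-\chi_{\Fp}(\Lie\cA)}\,L(A,\rho,1)\prod_{v\in Z_\infty}\alpha_v^{-n_v}\tau_v(\rho)\,\Xi_v(\rho). \]
Up to a unit again, this is the formula which characterizes Tan's element \cite[\S1.3.1]{Ta2}, with $\omega=\rho^{-1}$. (A change of additive character multiplies the Gauss sums by the value of $\rho$ at a fixed element of $G$.) So his conjecture holds for extensions of rank at least two containing $Kk_\infty$. By \cite[\S1.3.3]{Ta2}, it descends from such an extension to $Kk_\infty$, and from $K'k_\infty$ to $K'$. This covers all cases.
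\end{proof}

\subsection{Sharpness}

\begin{prop}\label{necessary}
If $X(A/K_\infty)$ is finitely generated over $\La$, then $A$ is potentially ordinary at every $v\in Z_\infty$.
\end{prop}
\begin{proof}
Let $B\subset H^1(K_v,A)[p^\infty]$ be the kernel of restriction to $K_{\infty,w}$. Consider the classes in $H^1_{fl}(K,A[p^\infty])$ which satisfy the Selmer condition away from $v$ and map into $B$ at $v$. They restrict into the $G$-invariants of the Selmer group, and the kernel of restriction lies in $H^1(G,A(K_\infty)[p^\infty])$. So they form a cofinitely generated $\Zp$-module. By the Cassels--Tate sequence \cite{GT}, their image in $B$ has cofinitely generated cokernel. Hence $B$ is cofinitely generated.

An infinite totally ramified $p$-adic Lie extension is arithmetically profinite, and so the completion of $K_{\infty,w}$ is a perfect field \cite[1.2.2 and \S4.3]{Win}. A torsor under $A$ with a point over this completion has one over $K_{\infty,w}$. Therefore $B$ contains the kernels of all the Frobenius maps $H^1(K_v,A)\to H^1(K_v,A^{(p^n)})$. Let $\mathsf V$ denote Verschiebung and put $\mathcal U=\bigcap_n\mathsf V^n\hat A^{(p^n)}(K_v)$. By local duality \cite[III.7.8]{Mi}, $\hat A(K_v)/\mathcal U$ is finitely generated over $\Zp$.

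Let $E/K_v$ be a finite Galois extension over which $\hat A$ is semistable, with formal group $\cH$. Let $\cH'$ be the quotient of $\cH$ by its multiplicative part. We must show that $\cH'=0$. The image of $\mathcal U\cap\cH(\fm_E)$ in $\cH'(\fm_E)/\mathsf V^n\cH'^{(p^n)}(\fm_E)$ is a subquotient of $\hat A^{(p^n)}(E)/\cH^{(p^n)}(\fm_E)$, so it has $d$ generators by \eqref{dgen}. Since $\mathsf V$ is nilpotent on the Lie algebra of the special fibre of $\cH'$, the subgroups $\mathsf V^n\cH'^{(p^n)}(\fm_E)$ tend to zero. It follows that the image of $\hat A(K_v)\cap\cH(\fm_E)$ in $\cH'(\fm_E)$ is finitely generated over $\Zp$.

This image contains the norms from $E$ to $K_v$ of all points of $\cH'(\fm_E)$, because $\cH\to\cH'$ is formally smooth. On $\cH'(\fm_E^a)/\cH'(\fm_E^{2a})=\Lie(\cH')\otimes\fm_E^a/\fm_E^{2a}$, the norm is the trace. If $\cH'\ne0$, the trace is a nonzero $K_v$-linear map on $\Lie(\cH')\otimes E$. Its image in these quotients then has unbounded dimension over $\Fp$ as $a$ grows, which contradicts finite generation.
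\end{proof}

By \cite{LO}, there is a simple abelian surface of $p$-rank one over $\bar{\mathbb F}_p$. It is isogenous to a principally polarized surface, which is a Jacobian since it is simple. We thus obtain a curve $C/k$ of genus two whose Jacobian is geometrically simple of $p$-rank one. The maximal abelian pro-$p$ quotient $H$ of its geometric fundamental group is $\Zp$. Enlarge $k$ so that $C(k)\neq\emptyset$ and Frobenius acts trivially on $H/pH$. This gives an everywhere unramified extension $K_\infty/K$ with group $G=H\rtimes\G$, where $\G=\Gal(k_\infty/k)$.

\begin{prop}\label{counter}
If $A$ is a supersingular elliptic curve over $k$, then $X=X(A/K_\infty)$ is not $S^*$-torsion.
\end{prop}
\begin{proof}
Let $C_n\to C$ be the \'etale cover fixed by $p^nH\rtimes\G$, and let $\mathcal B$ denote the sheaf of locally exact differentials. Put $h_n=\dim_{\Fp}H^1(C_n,\mathcal B)$. As $C$ is not ordinary, $h_0>0$.

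We first show that $h_n$ is bounded. We work over $\bar k$ and on the Frobenius twist of $C$, where $\mathcal B$ is a vector bundle. Let $\mathcal J$ be the Jacobian of this twist. Let $\mathcal F$ be the first higher direct image on $\mathcal J$ of $\mathcal B$ tensored with the Poincar\'e bundle. By \cite[Thm.~4.1.1]{Ra}, $\mathcal F$ is a torsion sheaf. The connected cover $C_n$ corresponds to a subgroup $\mu_{p^n}=\Spec\bar k[H/p^nH]$ of $\mathcal J$, on which the Poincar\'e bundle restricts to the direct image of $\cO_{C_n}$. Since $\mathcal B$ commutes with \'etale pullback, $H^1(C_n,\mathcal B)$ is the restriction of $\mathcal F$ to $\mu_{p^n}$.

The schematic closure of $\bigcup\mu_{p^n}$ is a subgroup of positive dimension of the simple variety $\mathcal J$, so it is $\mathcal J$. Thus $\cO_{\mathcal J,0}\to\bar k[[H]]$ is injective. Therefore $\mathcal F\otimes\bar k[[H]]$ is a torsion module over a discrete valuation ring and has finite length. This bounds $h_n$.

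Take $Z=\emptyset$, so that $N=N_{K_\infty}=N^{cl}$, and put $N_n=\La(\G)\Lt_{\La(p^nH\rtimes\G)}N$. This is the Selmer complex over $k(C_n)k_\infty$, and it has torsion cohomology. Since $A[p]$ is infinitesimal, $H^3(N)$ and $H^3(N_n)$ vanish, and $H^1(N_n)$ has no $p$-torsion. So $\mu_n=\sum(-1)^i\mu(H^i(N_n))$ is the $\mu$-invariant of $H^2(N_n)=X_{p^nH}$.

The group $A[p]$ is an extension of $\alpha_p$ by $\alpha_p$, and $H^2(C_n,\alpha_p)=H^1(C_n,\mathcal B)$ while $H^3(C_n,\alpha_p)=0$. So the $\Fp[[\G]]$-rank of $H^2(N_n)/p$ lies between $h_n$ and $2h_n$. In particular $\mu_0>0$.

Suppose that $X$ is $S^*$-torsion, so that some $p^cX$ is finitely generated over $\La(H)$. Then $\mu_n\le2ch_n$ is bounded. On the other hand $N$ is $S^*$-torsion by Thm.~\ref{main}, and $\mu_n=p^n\mu_0$ holds for every perfect $S^*$-torsion complex. Indeed, by d\'evissage it suffices to check this for $S$-torsion modules and for modules killed by $p$. For the former both sides vanish. The latter have finite free resolutions over $\Fp[[G]]$, for which the formula is clear. This is a contradiction.
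\end{proof}

\end{document}
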